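# An exact formula for the frame index of an operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frame index $\gamma(T)$ is the least number of vectors whose orbits under $T$ form a frame. We determine it for every operator that admits such a frame. The index is finite exactly when a uniform trace condition holds, and it then equals an integer defined by a resolvent test. In particular, we prove the conjecture of Cabrelli, Molter and Suárez on the frame index of model operators. We also characterize the $C_{\cdot0}$ contractions that are similar to a contraction with finite defects.

## 1. Introduction

All Hilbert spaces are complex and separable. Let $T$ be a bounded operator on $H\neq\{0\}$. A countable family $v=(v_i)$ is *generating* if $\{T^nv_i\}_{n\ge0,\,i}$ is a frame for $H$. A generating family exists if and only if $T$ is similar to a contraction and $T^{*n}\to0$ strongly [4]. The least cardinality of a generating family is the *frame index* $\gamma(T)\in\{1,2,\dots,\infty\}$. A contraction with $T^{*n}\to0$ strongly is said to be of class $C_{\cdot0}$.

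### Previous results

Aguilera, Cabrelli, Negreira and Paternostro [1] proved that the analogous index for Parseval frames is $\operatorname{rank}(I-TT^*)$, and that
$$
\gamma(T)=\min\{\operatorname{rank}(I-QQ^*): Q\text{ is a contraction similar to }T\}.\tag{1}
$$
Gwizdek, Kużel and Majdak [10] reformulated (1) using Stein equations. Both formulas leave a minimum over the similarity orbit unevaluated, and neither gives a test for its finiteness.

For model operators with a finite matrix inner function, Cabrelli, Molter and Suárez [5] proved a lower bound for $\gamma$ and conjectured that it is exact.

Finiteness is understood in special cases. Normal operators are treated in [4]. Gamal' [8] characterized similarity to a $C_{\cdot0}$ contraction with finite *unequal* defects by the existence of finitely many shift-type invariant subspaces that span $H$ algebraically. For equal defects she gave a sufficient condition. Results on similarity to scalar model operators are in [6, 8].

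The trace condition used below is a version of *uniform trace boundedness*. Together with resolvent hypotheses, it was used by Kupin [12] for similarity to normal operators, and by Kwon–Treil [13] and Gamal' [7] for similarity to isometries.

### New results

For a generating family $v$, put
$$
\tau(T,v)=\sup_{z\in\mathbb D}\ (1-|z|^2)\sum_i\|(I-\bar zT)^{-1}v_i\|^2 .
$$
Let $h(T)$ be the least integer $d\ge0$ for which there is $c>0$ with the following property: for every $z\in\mathbb D$, the inequality
$$
\|(T-z)^*x\|\ge c\,(1-|z|)\,\|x\|\tag{2}
$$
holds on some closed subspace of codimension at most $d$. Put $h(T)=\infty$ if there is no such $d$. This is a uniform version of the Hautus test of control theory. Both $h$ and $\gamma$ are similarity invariants.

**Theorem A.** *Let $v$ be any generating family for $T$. Then $\gamma(T)<\infty$ if and only if $\tau(T,v)<\infty$. In that case*
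$$\gamma(T)=h(T).$$

For a contraction, everything can be expressed in terms of $T$ alone. Put
$$
b_z(T)=(T-z)(I-\bar zT)^{-1},\qquad \Delta_z=I-b_z(T)b_z(T)^*,\qquad \tau(T)=\sup_{z\in\mathbb D}\operatorname{tr}\Delta_z .
$$
We write $\mu_1\ge\mu_2\ge\cdots$ for the eigenvalues of a compact positive operator, with multiplicity and padded with zeros.

**Corollary.** *A $C_{\cdot0}$ contraction $T$ is similar to a contraction $Q$ with $\operatorname{rank}(I-QQ^*)<\infty$ if and only if $\tau(T)<\infty$. In that case the minimum in (1) is*
$$
\gamma(T)=\min\Big\{d:\sup_{z\in\mathbb D}\mu_{d+1}(\Delta_z)<1\Big\}
=\lim_{p\to\infty}\ \sup_{z\in\mathbb D}\operatorname{tr}\Delta_z^{\,p}\ \le\ \tau(T).
$$

Let $\mathfrak M$ be the maximal ideal space of $H^\infty$. For an inner function $\Theta$, let $S_\Theta$ be the associated model operator, recalled in Section 2. One step in the proof of Theorem A is the conjecture of [5], where the inequality "$\ge$" was proved.

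**Theorem B.** *If $\Theta$ is a finite matrix inner function with nonzero model space, then*
$$\gamma(S_\Theta)=\max_{x\in\mathfrak M}\dim\ker\Theta(x)^*.$$

In [5] this is stated with $\dim\ker\Theta(x)$ for square "rigid" matrices. Up to a constant unitary right factor, these are inner matrices padded with zero columns, so the two statements agree.

Theorem A also has a dimension-free consequence for matrices. The *condition number* of a frame is the ratio of its optimal upper and lower bounds.

**Theorem C.** *Given $d\ge1$, $\beta<\infty$ and $\rho<1$, there is $\kappa<\infty$ with the following property. Let $T$ be a contractive matrix of any size, with spectral radius less than $1$, such that $\tau(T)\le\beta$ and $\sup_z\mu_{d+1}(\Delta_z)\le\rho$. Then some $d$ orbits of $T$ form a frame with condition number at most $\kappa$.*

Our proof does not give an explicit $\kappa$.

Section 2 contains the routine implications, and Section 3 proves Theorem B. The main analytic work, in Sections 4–6, is to show that the trace condition yields finitely many generators.

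### Results used without proof

We use the Beurling–Lax–Halmos and commutant lifting theorems [16], Carleson's corona theorem [9], and the following three results.

**(S)** Suárez [15]. The space $\mathfrak M$ has covering dimension $2$, and its Čech cohomology group $\check H^2(\mathfrak M,\mathbb Z)$ vanishes.

**(NT)** Novodvorskii–Taylor [17, §7.5]; see also [3, §4]. For a commutative unital complex Banach algebra, the Gelfand transform induces a bijection between isomorphism classes of finitely generated projective modules and isomorphism classes of complex vector bundles on the maximal ideal space.

**(TW)** Treil–Wick [18, Operator Corona Theorem]. Let $R$ be a bounded operator-valued analytic function on $\mathbb D$ with $R^*R\ge\delta^2I$, where $\delta>0$. Let $\Pi(z)$ be the orthogonal projection onto $\operatorname{ran}R(z)$. If some bounded nonnegative subharmonic function $\varphi$ satisfies $\partial\bar\partial\varphi\ge\|\partial\Pi\|^2$, then $R$ has a bounded analytic left inverse.

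## 2. The model

Let $(v_i)$ be generating, and let $E$ be a Hilbert space with orthonormal basis $(e_i)$. The synthesis operator
$$V:H^2(E)\to H,\qquad V(z^ne_i)=T^nv_i,$$
is bounded and onto, and $VS=TV$, where $S$ is the shift. Hence $\ker V=\Theta H^2(E')$ for an inner function $\Theta\in H^\infty(E'\to E)$. Here *inner* means isometric almost everywhere on $\mathbb T$, and $E'=\{0\}$ is allowed. Put
$$
K=H^2(E)\ominus\Theta H^2(E'),\qquad S_\Theta=P_KS|_K,\qquad A(z)=I-\Theta(z)\Theta(z)^*.
$$
Then $V|_K$ is an isomorphism that intertwines $S_\Theta$ with $T$ and sends $P_Ke_i$ to $v_i$; see [1, 5]. It is unitary if the frame is Parseval. Every $C_{\cdot0}$ contraction has a Parseval generating family [2].

Let $k_z(w)=\sqrt{1-|z|^2}/(1-\bar zw)$, and define $L_z:E\to K$ by
$$L_ze=P_K(k_ze)=\sqrt{1-|z|^2}\,(I-\bar zS_\Theta)^{-1}P_Ke.$$
Write $M_\Theta$ for multiplication by $\Theta$. Since $P_K=I-M_\Theta M_\Theta^*$, we have $L_z^*L_z=A(z)$. Also $L_0L_0^*=I-S_\Theta S_\Theta^*$.

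For any contraction $T$ and any operator $P$, direct expansion gives
$$
P-b_z(T)Pb_z(T)^*=(1-|z|^2)(I-\bar zT)^{-1}(P-TPT^*)(I-zT^*)^{-1}.\tag{3}
$$
With $P=I$ this shows that $L_zL_z^*=\Delta_z(S_\Theta)$. Therefore
$$
\operatorname{tr}\Delta_z(S_\Theta)=\operatorname{tr}A(z)=(1-|z|^2)\sum_i\|(I-\bar zS_\Theta)^{-1}P_Ke_i\|^2,\tag{4}
$$
and $\Delta_z(S_\Theta)$ and $A(z)$ have the same nonzero eigenvalues, with multiplicity. In particular,
$$
\tau(T,v)<\infty\iff\sup_z\operatorname{tr}A(z)<\infty,\tag{5}
$$
and $\tau(T,v)=\tau(T)$ when the frame is Parseval.

**Lemma 1.** *Let $T$ be a contraction for which every $\Delta_z$ is compact. Then $h(T)\le d$ if and only if $\sup_z\mu_{d+1}(\Delta_z)<1$.*

*Proof.* By the min–max principle, the second condition says that, for some $c>0$ and every $z$, we have $\|b_z(T)^*y\|\ge c\|y\|$ on a closed subspace of codimension at most $d$. Substituting $y=(I-zT^*)x$ turns this into
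$$\|(T-z)^*x\|\ge c\|(I-zT^*)x\|.$$
Since $I-zT^*=(1-|z|^2)I-z(T-z)^*$,
$$
(1-|z|)\|x\|\le\|(I-zT^*)x\|\le2(1-|z|)\|x\|+\|(T-z)^*x\|.
$$
So the last condition is equivalent to (2), up to the value of $c$. ∎

If $\gamma(T)<\infty$, take a model with $\dim E=\gamma(T)$. Then $\operatorname{rank}\Delta_z(S_\Theta)\le\gamma(T)$. Lemma 1 therefore gives, in all cases,
$$h(T)\le\gamma(T).\tag{6}$$

**Lemma 2.** *If $F\in H^\infty(\mathbb C^N\to E)$ and the row $[\Theta\ \ F]$ has a bounded analytic right inverse, then $\gamma(S_\Theta)\le N$.*

*Proof.* We have $H^2(E)=\Theta H^2(E')+FH^2(\mathbb C^N)$. Hence $P_KM_F:H^2(\mathbb C^N)\to K$ is bounded and onto, so it maps the standard orthonormal basis to a frame. It intertwines $S$ with $S_\Theta$, so this frame consists of $N$ orbits. ∎

Below, $\|\cdot\|_2$ denotes the Hilbert–Schmidt norm, and integrals over $\mathbb T$ use normalized arc length unless another measure is shown.

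**Lemma 3.** *If $\gamma(T)=d<\infty$, then $\tau(T,v)<\infty$ for every generating family $v$.*

*Proof.* Let $V$ be the synthesis operator of $v$. Let $V_0:H^2(\mathbb C^d)\to H$ be that of a family of $d$ generators, with model space $K_0$. The operator $(V_0|_{K_0})^{-1}V$ intertwines $S$ with $P_{K_0}S|_{K_0}$. By commutant lifting, it equals $P_{K_0}M_\Phi$ for some $\Phi\in H^\infty(E\to\mathbb C^d)$. Thus $V=V_0M_\Phi$, and
$$
(1-|z|^2)\sum_i\|(I-\bar zT)^{-1}v_i\|^2=\sum_i\|V(k_ze_i)\|^2
\le\|V_0\|^2\int_{\mathbb T}|k_z|^2\|\Phi\|_2^2\le d\,\|V_0\|^2\|\Phi\|_\infty^2 .
$$
The last step uses $\operatorname{rank}\Phi\le d$. ∎

## 3. The exact number of generators

**Lemma 4.** *Let $\mathcal I$ be a proper closed ideal of $H^\infty$. Every finitely generated projective $H^\infty/\mathcal I$-module of constant rank is free.*

*Proof.* The maximal ideal space of $H^\infty/\mathcal I$ is a closed set $Z\subset\mathfrak M$, so $\dim Z\le2$. In the exact sequence
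$$\check H^2(\mathfrak M,\mathbb Z)\to\check H^2(Z,\mathbb Z)\to\check H^3(\mathfrak M,Z;\mathbb Z),$$
both outer groups vanish by (S). Hence $\check H^2(Z,\mathbb Z)=0$, and every line bundle on $Z$ is trivial.

On a compact space of dimension at most $2$, a complex vector bundle of constant positive rank is the sum of a line bundle and a trivial bundle. Indeed, it is pulled back from a nerve of dimension at most $2$, where this follows from general position. So all bundles of constant rank on $Z$ are trivial. Now apply (NT). ∎

The next proof removes one rank stratum at a time, in the spirit of the Forster–Swan argument in commutative algebra.

**Proposition 5.** *Let $G$ be an $n\times m$ matrix over $H^\infty$, and put*
$$d(G)=\max_{x\in\mathfrak M}\big(n-\operatorname{rank}G(x)\big).$$
*There is an $n\times d(G)$ matrix $F$ over $H^\infty$ such that $[G\ \ F]$ is right invertible over $H^\infty$.*

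*Proof.* Suppose first that $d(G)=0$. The minors of order $n$ have no common zero on $\mathfrak M$, so they generate the unit ideal. Cramer's rule then gives a right inverse of $G$.

Now let $d=d(G)\ge1$. Adding a column lowers $d(G)$ by at most one. By induction, it suffices to find a column $f$ with $d([G\ \ f])\le d-1$.

Put $r=n-d$. Let $\mathcal I$ be the closed ideal generated by the minors of $G$ of order $r+1$, with $\mathcal I=0$ if there are none. Its zero set is the nonempty set
$$Z=\{x\in\mathfrak M:\operatorname{rank}G(x)=r\}.$$
This is the maximal ideal space of $\mathcal A=H^\infty/\mathcal I$. Consider the finitely presented module $\mathcal P=\mathcal A^n/G\mathcal A^m$.

Localize at a maximal ideal of $\mathcal A$. In the local ring, some minor of $G$ of order $r$ is a unit (the empty minor is $1$), and all minors of order $r+1$ vanish. Row and column operations therefore reduce $G$ to $\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. So $\mathcal P$ is locally free of rank $d$, hence projective. By Lemma 4 it is free.

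Let $f\in(H^\infty)^n$ represent one element of a basis of $\mathcal P$. The fibre of $\mathcal P$ at $x\in Z$ is $\mathbb C^n/\operatorname{ran}G(x)$, and a basis element is nonzero in every fibre. Thus $f(x)\notin\operatorname{ran}G(x)$, and $[G\ \ f]$ has rank $r+1$ on $Z$. Off $Z$, the matrix $G$ already has rank at least $r+1$. ∎

**Proof of Theorem B.** The matrix function $A=I-\Theta\Theta^*$ extends continuously to $\mathfrak M$, and $0\le A\le I$. We have $\dim\ker\Theta(x)^*\le d$ exactly when $\mu_{d+1}(A(x))<1$. Since $\mathfrak M$ is compact and $\mathbb D$ is dense in it,
$$d(\Theta)\le d\iff\sup_{z\in\mathbb D}\mu_{d+1}(A(z))<1.$$
Lemma 1 gives $d(\Theta)=h(S_\Theta)$. Proposition 5 and Lemma 2 give $\gamma(S_\Theta)\le d(\Theta)$. Together with (6), this yields
$$\gamma(S_\Theta)=h(S_\Theta)=d(\Theta).\tag{7}$$
∎

## 4. Analytic functions adapted to disjoint sets

In Sections 4 and 5, $|\cdot|$ is normalized arc length and $C$ denotes absolute constants. We write $P_z$ for the Poisson kernel and $\omega_z$ for harmonic measure at $z$. Arcs are half-open, and $\mathbb T$ counts as a dyadic arc. For an arc $I$ and $a\ge1$, $aI$ is the concentric arc of length $\min(a|I|,1)$.

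The next lemma is an analogue, for regions, of the P. Beurling functions of an interpolating sequence [9, Ch. VII]. The ordering by scale in its proof is inspired by Jones's construction [11].

**Lemma 6.** *For every $\varepsilon\in(0,1)$ there is $\eta\in(0,\frac12)$ with the following property. For any countable family of disjoint measurable sets $B_j\subset\mathbb T$, there are $\phi_j\in H^\infty$ such that*
$$
\sum_j|\phi_j|\le1\ \text{ on }\mathbb D,\qquad |\phi_j(z)|\ge1-\varepsilon\ \text{ whenever }\ \omega_z(B_j)\ge1-\eta .
$$

*Proof.* **Step 1: weights.** Call a dyadic arc $I$ *$j$-heavy* if $|I\cap B_j|>|I|/2$. For $k\ge0$ and $\zeta\in\mathbb T$, put
$$
t_{j,k}(\zeta)=\inf\{|I|: I\text{ is $j$-heavy},\ \zeta\in2^kI\},\qquad
r_{j,k}(\zeta)=\#\{i:t_{i,k}(\zeta)\le t_{j,k}(\zeta)\}.
$$
Here $\inf\emptyset=\infty$, and $r_{j,k}$ takes values in $\{1,2,\dots,\infty\}$. These functions are measurable.

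Fix $k$ and $\zeta$. At most $n$ indices $j$ satisfy $r_{j,k}(\zeta)\le n$, because among any $n+1$ indices, one with the largest $t_{j,k}(\zeta)$ has $r_{j,k}(\zeta)\ge n+1$. Hence $\sum_jr_{j,k}^{-2}\le\sum_n n^{-2}<2$. It follows that the functions
$$q_j=\frac14\sum_{k\ge0}2^{-k}r_{j,k}^{-2}$$
satisfy $\sum_jq_j\le1$.

**Step 2: an estimate near heavy arcs.** Let $I$ be $j$-heavy and fix $k$. On $2^kI$ we have $t_{j,k}\le|I|$. So on that arc
$$r_{j,k}\le\sum_i\mathbf 1_{Y_i},\qquad Y_i=\{\zeta\in2^kI:t_{i,k}(\zeta)\le|I|\}.$$
The set $Y_i$ is covered by the arcs $2^kI'$, where $I'$ is $i$-heavy, $|I'|\le|I|$, and $2^kI'$ meets $2^kI$. All these $I'$ lie in $3\cdot2^kI$. The maximal ones are disjoint, and their dilates still cover $Y_i$. Thus
$$|Y_i|\le2^{k+1}\,|B_i\cap 3\cdot2^kI|.$$
Since the $B_i$ are disjoint, the mean of $r_{j,k}$ over $2^kI$ is at most $6\cdot2^k$. Also $q_j^{-1/4}\le\sqrt2\,2^{k/4}r_{j,k}^{1/2}$. By Cauchy–Schwarz,
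$$
\frac1{|2^kI|}\int_{2^kI}q_j^{-1/4}\le\sqrt{12}\;2^{3k/4}.\tag{8}
$$

**Step 3: harmonic measure.** Suppose $\omega_z(B_j)\ge1-\eta$. Let $I$ be the dyadic arc containing $z/|z|$ with $(1-|z|)/2<|I|\le1-|z|$; take $I=\mathbb T$ if $z=0$. The standard estimates for the Poisson kernel are
$$
C^{-1}\frac{\mathbf 1_I}{|I|}\le P_z\le C\sum_{k\ge0}2^{-k}\frac{\mathbf 1_{2^kI}}{|2^kI|}.
$$
The lower bound gives $|I\setminus B_j|\le C\eta|I|$, so $I$ is $j$-heavy if $\eta$ is small. The upper bound and (8) then give $\int q_j^{-1/4}d\omega_z\le C$. Since $q_j\le1$, it follows that
$$\int(\log q_j)^2\,d\omega_z\le C.\tag{9}$$

**Step 4: outer functions.** Put $p_j=(1-\eta)\mathbf 1_{B_j}+\eta q_j$, so that $\sum_jp_j\le1$. Suppose $\omega_z(B_j)\ge1-\eta$. Split the integral below over $B_j$ and its complement. Cauchy–Schwarz and (9) give
$$
\int\log\frac1{p_j}\,d\omega_z\le\log\frac1{1-\eta}+\eta\log\frac1\eta+C\sqrt\eta .
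$$
Choose $\eta$ so small that the right side is at most $-\log(1-\varepsilon)$.

If no $z$ satisfies $\omega_z(B_j)\ge1-\eta$, put $\phi_j=0$. Otherwise $\log p_j$ is integrable, and we let $\phi_j$ be the outer function with boundary modulus $p_j$. The required lower bound follows from $\log|\phi_j(z)|=\int\log p_j\,d\omega_z$. Finally, for every $z$,
$$\sum_j|\phi_j(z)|\le\sum_j\int p_j\,d\omega_z\le1.$$
∎

## 5. A decomposition of the disc

The next proof is a stopping-time argument of the kind used in Carleson's corona construction [9, Ch. VIII].

**Lemma 7.** *Let $X$ be a Hilbert space, and let $f\in H^2(X)$ satisfy*
$$\int\|f-f(z)\|^2\,d\omega_z\le\beta\qquad(z\in\mathbb D).\tag{10}$$
*Let $\varepsilon,\eta\in(0,\frac12)$. Then there are countable families $(B_{\alpha,j},z_{\alpha,j})_j$, for $1\le\alpha\le M=M(\beta,\varepsilon,\eta)$, of measurable subsets of $\mathbb T$ and points of $\mathbb D$, such that:*

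1. *for each $\alpha$, the sets $B_{\alpha,j}$ are disjoint;*
2. *for each $z\in\mathbb D$, some pair $(\alpha,j)$ satisfies $\omega_z(B_{\alpha,j})\ge1-\eta$ and $\|f(z)-f(z_{\alpha,j})\|\le\varepsilon$.*

*Proof.* Put $\varepsilon_0=\varepsilon/12$. Decreasing $\eta$, we may assume $\sqrt{\eta\beta}\le\varepsilon_0$. Write $f_I$ for the mean of $f$ over an arc $I$. Condition (10) implies
$$
\int_I\|f-f_I\|^2\le C\beta|I|,\qquad (1-|z|^2)\|f'(z)\|\le\sqrt\beta.\tag{11}
$$
For the first bound, choose $z$ with $P_z\ge C^{-1}\mathbf 1_I/|I|$. For the second, compose $f$ with a disc automorphism taking $0$ to $z$, and consider the first Taylor coefficient.

**Step 1: a cover of the disc.** We use two dyadic grids: the standard one, and its rotation by one third of a turn. Every arc is contained in an arc of one of these grids that is at most six times as long. This is the one-third trick [14]; it holds because level-$n$ endpoints of the two grids are at least $2^{-n}/3$ apart.

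For every $z$, some arc of length at most $C(1-|z|)/\eta$ has $\omega_z$-measure at least $1-\eta/2$. So there is $c=c(\eta)\in(0,1)$ such that the sets
$$W_I=\{z\in\mathbb D:\ \omega_z(I)\ge1-\eta/2,\ \ 1-|z|\ge c|I|\},$$
with $I$ in either grid, cover $\mathbb D$.

Since $P_z(\zeta)\le2/|\zeta-z|$, every point of $W_I$ is within distance $4|I|$ of $I$. By (11), $f$ is Lipschitz with constant $\sqrt\beta/(c|I|)$ on the disc $|z|\le1-c|I|$. Hence $W_I$ is a union of at most $L$ sets on each of which $f$ oscillates by at most $\varepsilon$, where $L$ depends only on $\beta,\varepsilon,\eta$.

From now on fix one of the two grids. All arcs below belong to it.

**Step 2: stopping arcs.** Define a family $\mathcal S_0$ recursively. It contains $\mathbb T$. The children of $J\in\mathcal S_0$ are the maximal arcs $J'\subset J$ with $\|f_{J'}-f_J\|>\varepsilon_0$. Let $\pi_0(I)$ be the smallest member of $\mathcal S_0$ containing $I$. Then
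$$\|f_I-f_{\pi_0(I)}\|\le\varepsilon_0.\tag{12}$$

Let $D_If=\sum_{I'}(f_{I'}-f_I)\mathbf 1_{I'}$, where $I'$ runs over the two halves of $I$. These martingale differences are orthogonal. For $J\in\mathcal S_0$, the function $\sum_{\pi_0(I)=J}D_If$ equals $f_{J'}-f_J$ on each child $J'$ of $J$. Thus, for $R\in\mathcal S_0$,
$$
\varepsilon_0^2\sum_{J'\in\mathcal S_0,\ J'\subsetneq R}|J'|\le\sum_{I\subset R}\int\|D_If\|^2=\int_R\|f-f_R\|^2\le C\beta|R|.
$$
For an arbitrary dyadic arc $R$, apply this to the maximal members of $\mathcal S_0$ inside $R$. We obtain $\sum_{J\in\mathcal S_0,\,J\subset R}|J|\le\Lambda_0|R|$, where $\Lambda_0=1+C\beta/\varepsilon_0^2$.

Let $s$ be a positive integer, to be fixed in Step 3. Let $\mathcal S\supset\mathcal S_0$ consist of the arcs $I$ that contain some $J\in\mathcal S_0$ with $|J|\ge2^{-s}|I|$. With $\Lambda=2^{s+1}\Lambda_0$, we have
$$\sum_{J\in\mathcal S,\ J\subset R}|J|\le\Lambda|R|\qquad\text{for every dyadic arc }R.\tag{13}$$

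**Step 3: $f$ is almost constant between stopping arcs.** Let $I\notin\mathcal S$ and $z\in W_I$, and put $x=f_{\pi_0(I)}$. Divide $I$ into its $2^s$ dyadic subarcs $I_l$ of equal length. Since $I\notin\mathcal S$, each of them has $\pi_0(I_l)=\pi_0(I)$. Using $\int(f-f(z))\,d\omega_z=0$, we write
$$
\omega_z(I)\,(f(z)-x)=\int_{\mathbb T\setminus I}(f-f(z))\,d\omega_z+\sum_l\int_{I_l}(f-f_{I_l})P_z+\sum_l\omega_z(I_l)(f_{I_l}-x).
$$
The first term has norm at most $\sqrt{\eta\beta}\le\varepsilon_0$. The third has norm at most $\varepsilon_0$, by (12).

In the second term we may subtract a constant from $P_z$ on each $I_l$. The total variation of $P_z$ is at most $4/(1-|z|)\le4/(c|I|)$. By (11), this term has norm at most
$$C\sqrt\beta\;2^{-s}|I|\sum_l\operatorname{osc}_{I_l}P_z\le C\sqrt\beta\;2^{-s}/c.$$
Fix $s$ so that this is at most $\varepsilon_0$. Since $\omega_z(I)\ge\frac12$, we conclude that
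$$\|f(z)-f_{\pi_0(I)}\|\le6\varepsilon_0=\varepsilon/2.\tag{14}$$

Let $\pi(I)$ be the smallest member of $\mathcal S$ containing $I$. For $J\in\mathcal S$, put
$$\Omega_J=\bigcup_{\pi(I)=J}W_I.$$
If $\pi(I)=J$ and $I\ne J$, then $I\notin\mathcal S$ and $\pi_0(I)=\pi_0(J)$. By (14), $f$ oscillates by at most $\varepsilon$ on $\Omega_J\setminus W_J$. Combining this with Step 1, we obtain points $z_{J,0},\dots,z_{J,L}\in\mathbb D$ such that
$$\min_{0\le l\le L}\|f(z)-f(z_{J,l})\|\le\varepsilon\qquad(z\in\Omega_J).\tag{15}$$

**Step 4: disjoint boundary sets.** For $J\in\mathcal S$, let $g(J)$ be the number of members of $\mathcal S$ strictly containing $J$. Fix an integer $m\ge4\Lambda/(c\eta)$, and put
$$B_J=J\setminus\bigcup\{J'\in\mathcal S: J'\subset J,\ g(J')=g(J)+m\}.$$
The sets $B_J$ with $g(J)$ in a fixed residue class modulo $m$ are disjoint.

Suppose $\pi(I)=J$. A point of $I\setminus B_J$ lies in at least $m$ members of $\mathcal S$ strictly contained in $J$. Each of these meets $I$ and does not contain $I$, so it is contained in $I$. By (13), $m\,|I\setminus B_J|\le\Lambda|I|$.

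For $z\in W_I$ we have $P_z\le2/(c|I|)$, so $\omega_z(I\setminus B_J)\le2\Lambda/(cm)\le\eta/2$. Consequently
$$\omega_z(B_J)\ge1-\eta\qquad(z\in\Omega_J).\tag{16}$$

Now take one family $(B_J,z_{J,l})_{g(J)\equiv r\ (\mathrm{mod}\ m)}$ for each choice of grid, residue $r$ and index $l$. There are $M=2m(L+1)$ families. The sets $\Omega_J$ from the two grids cover $\mathbb D$, so (15) and (16) finish the proof. ∎

## 6. Finite generation and the proof of Theorem A

**Proposition 8.** *Let $\Theta\in H^\infty(E'\to E)$ satisfy $\|\Theta\|_\infty\le1$ and*
$$\operatorname{tr}\big(I-\Theta(z)\Theta(z)^*\big)\le\beta\qquad(z\in\mathbb D).$$
*Then there are $N=N(\beta)<\infty$ and $F\in H^\infty(\mathbb C^N\to E)$ such that $[\Theta\ \ F]$ has a bounded analytic right inverse.*

*Proof.* Put $A=I-\Theta\Theta^*$ and $f=\Theta-\Theta(0)$.

**Step 1: oscillation in Hilbert–Schmidt norm.** For $e\in E$, the function $w\mapsto\Theta(w)^*e$ is antiholomorphic and bounded by $\|e\|$. Therefore
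$$
\int\|\Theta^*e-\Theta(z)^*e\|^2d\omega_z=\int\|\Theta^*e\|^2d\omega_z-\|\Theta(z)^*e\|^2\le\langle A(z)e,e\rangle .
$$
Sum over an orthonormal basis $(e_i)$ of $E$. The case $z=0$ shows that $f\in H^2(X)$, where $X$ is the Hilbert space of Hilbert–Schmidt operators $E'\to E$. The general case then gives (10).

**Step 2: construction of $F$.** Take $\varepsilon=1/10$, and let $\eta$ be given by Lemma 6. Apply Lemma 7 to $f$. For each $\alpha$, let $(\phi_{\alpha,j})_j$ be the functions that Lemma 6 associates with the sets $(B_{\alpha,j})_j$.

Put $n=\lfloor2\beta\rfloor+1$. For $w\in\mathbb D$, the operator $A(w)$ has at most $n$ eigenvalues greater than $1/2$. Choose a partial isometry $U_w:\mathbb C^n\to E$ whose range is the corresponding spectral subspace. Then
$$\Theta(w)\Theta(w)^*+U_wU_w^*\ge\tfrac12I.\tag{17}$$
Define
$$F_\alpha=\sum_j\phi_{\alpha,j}\,U_{z_{\alpha,j}},\qquad F=[F_1\ \cdots\ F_M],\qquad N=nM.$$
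Each series converges pointwise in norm, with partial sums bounded by $1$. So $F_\alpha$ is analytic and $\|F_\alpha\|_\infty\le1$.

Given $z\in\mathbb D$, choose $(\alpha,j)$ as in Lemma 7. Put $w=z_{\alpha,j}$ and $\sigma=\phi_{\alpha,j}(z)/|\phi_{\alpha,j}(z)|$. We have $|\phi_{\alpha,j}(z)|\ge1-\varepsilon$, and hence $\sum_{i\ne j}|\phi_{\alpha,i}(z)|\le\varepsilon$. Thus
$$\|F_\alpha(z)-\sigma U_w\|\le2\varepsilon,\qquad\|\Theta(z)-\Theta(w)\|\le\varepsilon.$$
By (17), for every $e\in E$,
$$\big\|[\Theta(z)\ \ F_\alpha(z)]^*e\big\|\ge\big(2^{-1/2}-3\varepsilon\big)\|e\|\ge\tfrac25\|e\|.$$
So $G=[\Theta\ \ F]$ satisfies $GG^*\ge\delta^2I$ on $\mathbb D$, with $\delta=2/5$.

**Step 3: the right inverse.** In infinite dimensions this pointwise bound is not sufficient by itself, so we verify the additional hypothesis of (TW).

Put $u(z)=\operatorname{tr}A(z)$. Each function
$$
\langle A(z)e_i,e_i\rangle+\|f(z)^*e_i\|^2=\langle A(0)e_i,e_i\rangle-2\operatorname{Re}\langle f(z)^*e_i,\Theta(0)^*e_i\rangle
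$$
is nonnegative and harmonic. Their sum is the finite function $u+\|f\|_2^2$, which is harmonic by Harnack's theorem. So $u$ is smooth and $-\partial\bar\partial u=\|\Theta'\|_2^2$. Consequently
$$\varphi=\delta^{-2}\big(\beta-u+\|F\|_2^2\big)$$
is bounded and nonnegative, and
$$\partial\bar\partial\varphi=\delta^{-2}\big(\|\Theta'\|_2^2+\|F'\|_2^2\big)\ge\delta^{-2}\|G'\|^2.$$

Let $R$ be the transpose of $G$ with respect to fixed orthonormal bases. Then $R^*R\ge\delta^2I$. The projection onto its range is $\Pi=R(R^*R)^{-1}R^*$, and
$$\partial\Pi=(I-\Pi)R'(R^*R)^{-1}R^*.$$
Hence $\|\partial\Pi\|^2\le\delta^{-2}\|G'\|^2\le\partial\bar\partial\varphi$. By (TW), $R$ has a bounded analytic left inverse. Its transpose is a right inverse of $G$. ∎

**Proof of Theorem A.** If $\tau(T,v)<\infty$, then (5), Proposition 8 and Lemma 2 give $\gamma(T)<\infty$. The converse is Lemma 3.

If $\gamma(T)<\infty$, then $T$ is similar to $S_\Theta$ for a finite matrix inner function $\Theta$. Equation (7) gives $\gamma(T)=h(T)$. ∎

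**Proof of the Corollary.** Apply Theorem A to a Parseval generating family $v$, for which $\tau(T,v)=\tau(T)$. With (1), this gives the similarity criterion. With Lemma 1, it gives the first formula for $\gamma(T)$.

Now let $d=\gamma(T)<\infty$. By that formula, $\sup_z\mu_d(\Delta_z)=1$ and $\rho:=\sup_z\mu_{d+1}(\Delta_z)<1$. The first fact gives $d\le\tau(T)$. For $p>1$, the two facts give
$$d\le\sup_z\operatorname{tr}\Delta_z^{\,p}\le d+\rho^{\,p-1}\tau(T).$$
Let $p\to\infty$. ∎

## 7. Matrices and examples

**Proof of Theorem C.** Let $T$ be a $C_{\cdot0}$ contraction. The frame operators of frames made of $d$ orbits of $T$, with zero vectors allowed, are exactly the positive invertible $P$ such that $P-TPT^*$ is positive of rank at most $d$. This follows from the identity $P=\sum_nT^n(P-TPT^*)T^{*n}$.

Let $\kappa_d(T)$ be the infimum of $\|P\|\|P^{-1}\|$ over these $P$. By (3), $\kappa_d(b_a(T))=\kappa_d(T)$ for all $a\in\mathbb D$. Projecting a frame onto a summand shows that $\kappa_d(T_k)\le\kappa_d(\bigoplus_lT_l)$.

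Suppose that matrices $T_k$, $k\ge1$, satisfy the hypotheses and that $\kappa_d(T_k)\to\infty$. Since $T_k$ has spectral radius less than $1$, (3) shows that
$$Z_k=\{z\in\mathbb D:\operatorname{tr}\Delta_z(T_k)\ge2^{-k}\}$$
is compact. Replacing $T_k$ by $b_a(T_k)$ only reparametrizes the family $\Delta_z(T_k)$. It preserves the hypotheses and $\kappa_d$, and it replaces $Z_k$ by $b_a(Z_k)$. This set leaves every compact subset of $\mathbb D$ as $|a|\to1$. We may therefore arrange inductively that the $Z_k$ are disjoint.

The sum $T=\bigoplus_kT_k$ is a $C_{\cdot0}$ contraction. Each $z$ lies in at most one $Z_k$, so
$$\tau(T)\le\beta+1,\qquad\sup_z\mu_{d+1}(\Delta_z(T))\le\max(\rho,\tfrac12).$$
By the Corollary, $\gamma(T)\le d$. Hence $\sup_k\kappa_d(T_k)\le\kappa_d(T)<\infty$, a contradiction. ∎

**One generator.** By the Corollary, a $C_{\cdot0}$ contraction is similar to the simple shift or to a scalar model operator $S_\theta$ if and only if
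$$\tau(T)<\infty\quad\text{and}\quad\sup_z\mu_2(\Delta_z)<1.$$
In particular, $\tau(T)<2$ suffices. The constant is sharp, since the shift of multiplicity two has $\tau=\gamma=2$.

For a nonconstant $n\times n$ inner function $\Theta$, Theorem B shows that $S_\Theta$ is similar to a scalar model operator exactly when the minors of order $n-1$ satisfy the corona condition. Necessity was proved in [8, §3].

**Direct sums.** Let $T=\bigoplus_jS_{\theta_j}$, with nonconstant scalar inner functions $\theta_j$. The nonzero eigenvalues of $\Delta_z$ are the numbers $1-|\theta_j(z)|^2$. Thus $\gamma(T)<\infty$ if and only if $\sup_z\sum_j(1-|\theta_j(z)|^2)<\infty$, and then
$$\gamma(T)=\lim_{\delta\downarrow0}\ \sup_{z\in\mathbb D}\#\{j:|\theta_j(z)|<\delta\}.$$

**Uniformity of the trace condition is needed.** Let $(\lambda_j)$ be a separated Blaschke sequence that is not interpolating, and let $T=\operatorname{diag}(\lambda_j)$. Every $\Delta_z$ is of trace class, and separation gives $h(T)=1$. However, $\sum_j(1-|\lambda_j|^2)\delta_{\lambda_j}$ is not a Carleson measure [9, Ch. VII]. So $\tau(T)=\infty$ and $\gamma(T)=\infty$.
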